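\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
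\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\spn}{span}

\title[A direct proof of lower semicontinuity]{A direct proof of lower semicontinuity for linear-growth integral functionals under PDE constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arroyo-Rabasa, De Philippis and Rindler on the weak* lower semicontinuity of quasiconvex functionals of linear growth, defined on measures that solve a constant-rank PDE of any order. The proof rests on one blow-up and one Jensen-type inequality. It does not use Young measures, the De Philippis--Rindler structure theorem, or the Kirchheim--Kristensen convexity theorem. If the structure theorem is added, the argument also removes the hypothesis that the strong recession function exists.
\end{abstract}

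\maketitle

\section{Introduction}

Functionals of linear growth are naturally defined on measures, and the main difficulty in proving their lower semicontinuity under a differential constraint lies in the singular part of the limit. It was overcome for gradients in~\cite{AD92,FM93}, for symmetric gradients in~\cite{Rin11}, and for first-order constraints in~\cite{BCMS13}. Arroyo-Rabasa, De Philippis and Rindler~\cite{ADR20} then treated constant-rank constraints of every order. The purpose of this paper is to prove their theorem with textbook tools alone.

Let $\Omega\subset\R^d$ be open and bounded, and let $\M(\Omega;\R^N)$ be the space of finite $\R^N$-valued Radon measures on $\Omega$. Given matrices $A_\alpha\in\R^{n\times N}$, set
\[
\A:=\sum_{|\alpha|\le k}A_\alpha\partial^\alpha,\qquad
\A^k:=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad
\Abb(\xi):=\sum_{|\alpha|=k}\xi^\alpha A_\alpha .
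\]
Throughout, the rank of $\Abb(\xi)$ is assumed to be the same for all $\xi\in\R^d\setminus\{0\}$. A measure $\mu$ is \emph{$\A$-free} if $\A\mu=0$ as a distribution. We write $Q:=(-1/2,1/2)^d$.

\begin{definition}
The \emph{wave cone} of $\A$ is $\Lambda_\A:=\bigcup_{\xi\ne0}\ker\Abb(\xi)$. A \emph{test field} is a smooth $Q$-periodic map $z\colon\R^d\to\R^N$ with $\A^kz=0$ and $\int_Qz\dd y=0$. A continuous function $h\colon\R^N\to\R$ is \emph{$\A^k$-quasiconvex} if $h(A)\le\int_Qh(A+z)\dd y$ for every $A\in\R^N$ and every test field $z$.
\end{definition}

We consider integrands with the following properties:
\begin{itemize}
\item[(H)] $f\colon\Omega\times\R^N\to[0,\infty)$ is continuous, $f(x,A)\le M(1+|A|)$ for some constant $M$, and $f(x,\cdot)$ is Lipschitz and $\A^k$-quasiconvex for each $x\in\Omega$.
\end{itemize}
The upper and lower recession functions of $f$ are
\[
f^\#(x,A):=\limsup_{\substack{(x',A')\to(x,A)\\ t\to\infty}}\frac{f(x',tA')}{t},\qquad
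f_\#(x,A):=\liminf_{\substack{(x',A')\to(x,A)\\ t\to\infty}}\frac{f(x',tA')}{t}.
\]
Where they agree, their common value is the \emph{strong recession function} $f^\infty(x,A)$. With $\mu^s$ the singular part of $\mu$ with respect to Lebesgue measure $\Leb$, put
\[
\F[\mu]:=\int_\Omega f\Bigl(x,\frac{\di\mu}{\di\Leb}\Bigr)\dd x+\int_\Omega f^\infty\Bigl(x,\frac{\di\mu^s}{\di|\mu^s|}\Bigr)\dd|\mu^s|.
\]
Replacing $f^\infty$ by $f^\#$ or $f_\#$ gives functionals $\F^\#$ and $\F_\#$, which are defined on all of $\M(\Omega;\R^N)$. The result to be proved is~\cite[Theorem~1.2]{ADR20}.

\begin{theorem}[lower semicontinuity]\label{thm:lsc}
Let $f$ satisfy \textup{(H)} and one of the following conditions:
\begin{itemize}
\item[(i)] $f^\infty(x,A)$ exists for all $x\in\Omega$ and $A\in\R^N$;
\item[(ii)] $f^\infty(x,A)$ exists for all $x\in\Omega$ and $A\in\spn\Lambda_\A$, and, for some modulus of continuity $\omega$,
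\[
|f(x,A)-f(y,A)|\le\omega(|x-y|)(1+|A|),\qquad x,y\in\Omega,\ A\in\R^N.
\]
\end{itemize}
Then $\F$ is well defined and sequentially weakly* lower semicontinuous on the $\A$-free measures in $\M(\Omega;\R^N)$.
\end{theorem}

Both cases will follow from a statement that does not mention $f^\infty$.

\begin{theorem}[lower bound]\label{thm:general}
Let $f$ satisfy \textup{(H)} and
\begin{equation}\label{eq:cont}
\lim_{x\to x_0}\ \sup_{A\in\R^N}\frac{|f(x,A)-f(x_0,A)|}{1+|A|}=0\qquad\text{for every }x_0\in\Omega.
\end{equation}
If $\mu_j\ws\mu$ in $\M(\Omega;\R^N)$ and $\A\mu_j\to0$ in $\Wrm^{-k,q}(\Omega)$, where $1<q<d/(d-1)$, then
\[
\F_\#[\mu]\le\liminf_{j\to\infty}\F^\#[\mu_j].
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:general} also yields the extension to asymptotically $\A$-free sequences in~\cite[Remark~1.4]{ADR20} and, since $f_\#\ge0$, the partial lower semicontinuity result~\cite[Theorem~1.6]{ADR20}. The relaxation theorems of that paper, which require recovery sequences as well, are not treated here.
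\end{remark}

The structure theorem of De Philippis and Rindler~\cite[Theorem~1.1]{DR16} states that every $\A$-free measure $\mu$ satisfies
\begin{equation}\label{eq:DR}
\frac{\di\mu^s}{\di|\mu^s|}\in\Lambda_\A\qquad|\mu^s|\text{-almost everywhere.}
\end{equation}
It plays no part in our proofs of Theorems~\ref{thm:lsc} and~\ref{thm:general}. We use it only to draw the following further conclusion.

\begin{corollary}\label{cor:sharp}
If $f$ satisfies \textup{(H)} and~\eqref{eq:cont}, then $\F^\#$ is sequentially weakly* lower semicontinuous on the $\A$-free measures in $\M(\Omega;\R^N)$.
\end{corollary}

This removes the restriction discussed in~\cite[Remark~1.11]{ADR20}. Results of this kind are known for gradients~\cite{AD92,FM93}, first-order operators~\cite{BCMS13} and symmetric gradients~\cite{KoR21}. For general operators of higher order the corollary appears to be new.

The proof in~\cite{ADR20} develops localization principles for generalized Young measures. At singular points it combines~\eqref{eq:DR} with the theorem of Kirchheim and Kristensen~\cite{KK16} on supporting hyperplanes of one-homogeneous directionally convex functions. Case~(ii) then needs an additional blow-up argument. The later accounts of $\A$-free Young measures in~\cite{AR21,KRa22,Sca26} handle the singular part through the same two theorems, the first of which has recently been reproved for constant-rank operators in~\cite{AA26}. The reason for this route is that a blow-up at a singular point has the form $P\lambda$, with $P\in\R^N$ and $\lambda$ a positive measure, and for $k\ge2$ too little is known about $\lambda$ to build periodic test fields from it in the classical way.

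Our observation is that for $P\in\Lambda_\A$ the shape of $\lambda$ is irrelevant, because $\lambda$ can be filled up to a constant. As a model, let $h$ be Lipschitz, $\A^k$-quasiconvex and positively one-homogeneous. Convexity in the direction $P$ gives $h(A+tP)\le h(A)+th(P)$ for $t\ge0$. If $v=\ell P+z$, where $z$ is a test field and $\ell$ is any measurable function with $0\le\ell\le T$, then
\[
Th(P)\le\int_Qh(TP+z)\dd y\le\int_Qh(v)\dd y+h(P)\int_Q(T-\ell)\dd y .
\]
The constant $T$ cancels, leaving the desired bound $\int_Qh(v)\dd y\ge h(P)\int_Q\ell\dd y$. In the actual proof $\ell$ is a mollification of $\lambda$ and $T\to\infty$. If instead $P\notin\Lambda_\A$, then $\lambda$ solves an elliptic equation and is smooth, so the point can be treated like a regular one.

\begin{remark}[borrowed ideas]
The blow-up method is due to Fonseca and M\"uller~\cite{FM92,FM93}; it was applied to the regular part of $\A$-free measures in~\cite{FLM04}. The idea of treating the case $P\notin\Lambda_\A$ by rigidity, rather than excluding it, is Rindler's~\cite{Rin11,Rin12}; see also~\cite{BCMS13}. These three papers are the closest to ours, but for $P\in\Lambda_\A$ they rely on the structure of $\lambda$. The lemmas of Section~\ref{sc:prelim} are known, and we include their proofs. In particular, the inequality of Lemma~\ref{lem:slope} is an elementary ingredient of~\cite{KK16} and also appears in~\cite{KRa22,AA26}. The new step is its use in Proposition~\ref{prop:cone}.
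\end{remark}

Section~\ref{sc:prelim} collects the preliminaries. The Jensen-type inequality and its two applications are in Section~\ref{sc:Jensen}, and the blow-up is carried out in Section~\ref{sc:proof}.

\section{Notation and preliminaries}\label{sc:prelim}

We write $B$ for the open unit ball of $\R^d$, $\cB_r(x)$ for closed balls, and $\Tbb^d:=\R^d/\Z^d$. An integrable function $u$ is identified with the measure $u\Leb$. On a bounded open set $U$, the notation $\nu_m\ws\nu$ means that $\sup_m|\nu_m|(U)<\infty$ and $\int\varphi\dd\nu_m\to\int\varphi\dd\nu$ for all $\varphi\in\Crm_c(U)$. We fix a smooth probability density $\rho$ that is positive in $B$ and zero elsewhere, and set $\rho_\eps:=\eps^{-d}\rho(\cdot/\eps)$. Measures are extended by zero before they are mollified.

Fix $1<q<d/(d-1)$, so that the dual exponent $q'$ exceeds $d$. As usual, $\Wrm^{-k,q}(U)$ is the dual of $\Wrm^{k,q'}_0(U)$. For distributions supported in a fixed compact subset of $Q$, the norms of $\Wrm^{-k,q}(Q)$ and $\Wrm^{-k,q}(\Tbb^d)$ are equivalent. Besides basic measure theory we use four classical facts.

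\begin{itemize}
\item[(F1)] \emph{Besicovitch's differentiation theorem}~\cite[Section~2.4]{AFP00}. Let $\tau$ be a positive and $\nu$ a vector Radon measure. Then, for $\tau$-a.e.\ $x$,
\[
\Bigl|\nu-\frac{\di\nu}{\di\tau}(x)\,\tau\Bigr|(\cB_r(x))=o\bigl(\tau(\cB_r(x))\bigr)\qquad\text{as }r\downarrow0.
\]
\item[(F2)] \emph{Morrey's embedding} $\Wrm^{1,q'}_0(U)\subset\Crm_0(U)$ is compact. By duality, a differential operator $\mathcal R$ of order less than $k$ with coefficients in $\Crm^\infty(\R^d)$ maps finite measures on $U$ into $\Wrm^{-k,q}(U)$, and $\nu_m\ws0$ implies $\mathcal R\nu_m\to0$ in $\Wrm^{-k,q}(U)$.
\item[(F3)] \emph{Mihlin's theorem on the torus}~\cite[Sections~4.3 and~6.2]{Gra14}. A function that is smooth on $\R^d\setminus\{0\}$, positively homogeneous of degree $-k$, and set to zero at the origin is a bounded Fourier multiplier from $\Wrm^{-k,q}(\Tbb^d)$ to $\Lrm^q(\Tbb^d)$.
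\item[(F4)] \emph{Elliptic regularity}~\cite[Theorem~8.12]{Rud91}. A distribution annihilated by a scalar elliptic operator with constant coefficients is a smooth function.
\end{itemize}

\subsection{Regular and singular points}\label{ssc:points}

Given $\mu\in\M(\Omega;\R^N)$, define on $\Omega$
\[
\tau:=\Leb+|\mu^s|,\qquad p:=\frac{\di\mu}{\di\tau},\qquad t(x,r):=\frac{\tau(\cB_r(x))}{\Leb(\cB_r(x))}.
\]
Then $\mu=p\tau$, and $t(x,r)\ge1$ for small $r$. We call $x$ \emph{regular} if $t(x,r)\to1$ and \emph{singular} if $t(x,r)\to\infty$ as $r\downarrow0$. By (F1) with $\nu=\Leb$, the regular points have full $\Leb$-measure and the singular points have full $|\mu^s|$-measure. Moreover,
\[
\F^\#[\mu]=\int_\Omega f(x,p)\dd x+\int_\Omega f^\#(x,p)\dd|\mu^s|,
\]
and likewise for $\F_\#$. The next lemma, a simple instance of Reshetnyak-type continuity (compare~\cite{KRi10}), will let us work with smooth sequences.

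\begin{lemma}[mollification]\label{lem:moll}
If $f$ satisfies \textup{(H)}, $\mu\in\M(\Omega;\R^N)$ and $U\Subset\Omega$ is open, then
\[
\liminf_{\eps\downarrow0}\int_Uf(x,\mu*\rho_\eps)\dd x\le\F^\#[\mu].
\]
\end{lemma}

\begin{proof}
Put $\tau_\eps:=\tau*\rho_\eps$ and, where $\tau_\eps>0$, $p_\eps:=((p\tau)*\rho_\eps)/\tau_\eps$. The map $X_\eps(x,y):=x+\eps y$ pushes the measure $\gamma:=\tau\otimes\rho\Leb$ on $\Omega\times B$ forward to $\tau_\eps\Leb$. Hence
\begin{equation}\label{eq:moll}
\int_Uf(x,\mu*\rho_\eps)\dd x=\int_{\Omega\times B}\Bigl(\mathbf 1_U\,\frac{f(\cdot,\tau_\eps p_\eps)}{\tau_\eps}\Bigr)\circ X_\eps\dd\gamma .
\end{equation}
For the same reason, the linear maps $p\mapsto p_\eps\circ X_\eps$ from $\Lrm^1(\tau)$ to $\Lrm^1(\gamma)$ have norm at most one. The convergence $p_\eps(x+\eps y)\to p(x)$ in $\Lrm^1(\gamma)$ is clear for $p\in\Crm_c(\Omega;\R^N)$, so by density it holds for every $p\in\Lrm^1(\tau)$. Along a sequence $\eps\downarrow0$ it holds $\gamma$-a.e., with an integrable majorant.

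For fixed $(x,y)\in\Omega\times B$, $\delta:=(1-|y|)/2$ and small $\eps$ we have
\[
c_y\,\eps^{-d}|\mu^s|(\cB_{\delta\eps}(x))\le\tau_\eps(x+\eps y)-1\le C\eps^{-d}|\mu^s|(\cB_{2\eps}(x))
\]
with $c_y>0$. So $\tau_\eps(x+\eps y)$ tends to $1$ if $x$ is regular and to $\infty$ if $x$ is singular. The upper limit of the last integrand in~\eqref{eq:moll} is therefore $\gamma$-a.e.\ at most $f(x,p(x))$ in the first case and $f^\#(x,p(x))$ in the second. For small $\eps$ we have $\tau_\eps\ge1$ on $U$, so this integrand is at most $M(1+|p_\eps\circ X_\eps|)$. Fatou's lemma gives the claim.
\end{proof}

\subsection{Projection and rigidity}

Let $\Pbb(\xi)$ be the orthogonal projection onto $\ker\Abb(\xi)$. Since the rank is constant, the nonzero eigenvalues of $\Abb^T\Abb$ stay away from $0$ locally in $\R^d\setminus\{0\}$. Thus $\Pbb$, being the Cauchy integral of the resolvent of $\Abb^T\Abb$ over a small circle around $0$, is smooth there. So is the pseudoinverse $\Abb^\dagger=(\Abb^T\Abb+\Pbb)^{-1}\Abb^T$, which is homogeneous of degree $-k$ and satisfies $\Abb^\dagger\Abb=I-\Pbb$. The following estimate is that of Fonseca and M\"uller~\cite[Lemma~2.14]{FM99}.

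\begin{lemma}[projection]\label{lem:proj}
For every $w\in\Crm^\infty(\Tbb^d;\R^N)$ there is a test field $z$ with values in $\spn\Lambda_\A$ such that
\[
\|w-z\|_{\Lrm^q(Q)}\le\Bigl|\int_Qw\dd y\Bigr|+C\|\A^kw\|_{\Wrm^{-k,q}(\Tbb^d)},
\]
where $C$ does not depend on $w$.
\end{lemma}

\begin{proof}
Set $\hat z(0):=0$ and $\hat z(\xi):=\Pbb(\xi)\hat w(\xi)$ for $\xi\in\Z^d\setminus\{0\}$. As $\Pbb$ is real, even and bounded, this defines a test field with values in $\spn\Lambda_\A$. For $\xi\ne0$,
\[
\hat w(\xi)-\hat z(\xi)=(2\pi\mathrm i)^{-k}\,\Abb^\dagger(\xi)\,\widehat{\A^kw}(\xi),
\]
and (F3) applies.
\end{proof}

Part (a) of the next lemma serves only to identify the functional in case~(ii) of Theorem~\ref{thm:lsc}.

\begin{lemma}[rigidity]\label{lem:rigid}
\leavevmode
\begin{itemize}
\item[(a)] If $\mu\in\M(\Omega;\R^N)$ and $\A\mu\in\Wrm^{-k,q}(\Omega)$, then $\mu^s$ takes values in $\spn\Lambda_\A$.
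\item[(b)] If $P\notin\Lambda_\A$ and $\lambda$ is a scalar measure on $B$ with $\A^k(P\lambda)=0$, then $\lambda$ has a smooth density.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The claim is local, so let $\Omega\subset Q$ and $\chi\in\Crm_c^\infty(\Omega)$. The operator $\mu\mapsto\A^k(\chi\mu)-\chi\A\mu$ has order less than $k$, hence $\A^k(\chi\mu)\in\Wrm^{-k,q}(\Tbb^d)$ by (F2). Let $\Pi$ be the orthogonal projection onto $(\spn\Lambda_\A)^\perp$. Lemma~\ref{lem:proj} shows that $\Pi(\chi\mu)*\rho_\eps$ stays bounded in $\Lrm^q$ as $\eps\downarrow0$. Thus $\Pi(\chi\mu)\in\Lrm^q$ for every $\chi$, and $\Pi\mu^s=0$.

(b) The equation implies $\sum_{|\alpha|=|\beta|=k}(A_\alpha P\cdot A_\beta P)\,\partial^{\alpha+\beta}\lambda=0$. The symbol of this operator is $|\Abb(\xi)P|^2$, which is positive for $\xi\ne0$. Now use (F4).
\end{proof}

\subsection{Convexity along the wave cone}

\begin{lemma}\label{lem:slope}
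Let $h\colon\R^N\to\R$ be Lipschitz and $\A^k$-quasiconvex, and let $P\in\Lambda_\A$. Then $c:=\lim_{t\to\infty}h(tP)/t$ exists, and
\[
h(A+tP)\le h(A)+ct\qquad\text{for all }A\in\R^N,\ t\ge0.
\]
\end{lemma}

\begin{proof}
Let $\Abb(\xi)P=0$ with $\xi\ne0$. If $\xi$ is rational, we may take it in $\Z^d$. Then $\psi(\xi\cdot y)P$ is a test field for every smooth $1$-periodic $\psi$ of mean zero. Letting $\psi$ tend in $\Lrm^1$ to a function equal to $t$ on one half of the period and to $-t$ on the other, we find
\[
2h(A)\le h(A+tP)+h(A-tP)\qquad\text{for all $A$ and $t$.}
\]
For general $\xi$, take rational $\xi_i\to\xi$ and apply this inequality to the vectors $\Pbb(\xi_i)P$, which tend to $P$. So $t\mapsto h(A+tP)$ is convex in all cases, and $(h(A+tP)-h(A))/t$ increases to a limit as $t\to\infty$. Since $h$ is Lipschitz, the limit is finite and independent of $A$.
\end{proof}

\section{Jensen's inequalities}\label{sc:Jensen}

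We first extend the quasiconvexity inequality from test fields to weak* null sequences. It will be essential that the base points $Z_m$ below need not be bounded.

\begin{lemma}\label{lem:Jensen}
Let $h_m\colon\R^N\to\R$ be $\A^k$-quasiconvex functions with a common Lipschitz constant $L$, and let $Z_m\in\R^N$ be arbitrary. Let $w_m\in\Crm^\infty(B;\R^N)$ satisfy $w_m\ws0$ and $\A^kw_m\to0$ in $\Wrm^{-k,q}_\loc(B)$. Then
\[
\liminf_{m\to\infty}\int_B\varphi\,\bigl[h_m(Z_m+w_m)-h_m(Z_m)\bigr]\dd y\ge0\qquad\text{whenever }0\le\varphi\in\Crm_c(B).
\]
\end{lemma}

\begin{proof}
The functions $g_m:=h_m(Z_m+\cdot)-h_m(Z_m)$ are $\A^k$-quasiconvex and $L$-Lipschitz, and they vanish at $0$. Pass to a subsequence that realizes the lower limit and along which $g_m(w_m)\ws\kappa$ and $|w_m|\ws\theta$. It suffices to show that $\kappa\ge0$. This is a local property, so after a translation we may work in an open set $U\subset Q$.

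Let $\chi\in\Crm_c^\infty(U;[0,1])$. Then $\int\chi w_m\dd y\to0$, and $\A^k(\chi w_m)\to0$ in $\Wrm^{-k,q}(\Tbb^d)$ by the product rule and (F2). Lemma~\ref{lem:proj} provides test fields $z_m$ with $\|\chi w_m-z_m\|_{\Lrm^1(Q)}\to0$. Since $\int_Qg_m(z_m)\dd y\ge0$, it follows that
\[
\liminf_{m\to\infty}\int_Ug_m(\chi w_m)\dd y\ge0 .
\]
On the other hand,
\begin{align*}
g_m(\chi w_m)-\chi g_m(w_m)&=(1-\chi)\,g_m(\chi w_m)+\chi\,\bigl[g_m(\chi w_m)-g_m(w_m)\bigr]\\
&\le2L\chi(1-\chi)|w_m|.
\end{align*}
Hence $\int\chi\dd\kappa\ge-2L\int\chi(1-\chi)\dd\theta$. Letting $\chi$ tend pointwise to the indicator function of an arbitrary compact set $K\subset U$, we obtain $\kappa(K)\ge0$.
\end{proof}

For the rest of this section we consider the situation that a blow-up produces. Let $h\colon\R^N\to\R$ be $L$-Lipschitz and $\A^k$-quasiconvex, and let $t_m\ge1$. The functions
\[
h_m(A):=\frac{h(t_mA)}{t_m}
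\]
have the same two properties. Let $\lambda\ne0$ be a finite positive measure on $B$, let $P\in\R^N$ and $e\in\R$, and suppose that $v_m\in\Crm^\infty(B;\R^N)$ satisfy
\begin{equation}\label{eq:setting}
v_m\ws P\lambda,\qquad h_m(v_m)\ws e\lambda,\qquad\A^kv_m\to0\ \text{ in }\Wrm^{-k,q}_\loc(B).
\end{equation}
In particular $\A^k(P\lambda)=0$ in $B$. We want to bound $e$ from below.

\subsection{Limits with a smooth density}

\begin{proposition}\label{prop:smooth}
Assume~\eqref{eq:setting} with $\lambda=\ell\Leb$ and $\ell\in\Crm^\infty(B)$. Then every value $a$ of $\ell$ satisfies
\[
ea\ge\limsup_{m\to\infty}h_m(aP).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:Jensen} with $w_m:=v_m-\ell P$ and $Z_m:=aP$. Since
\[
h_m(Z_m+w_m)\le h_m(v_m)+L|P|\,|\ell-a|,
\]
we find, for $0\le\varphi\in\Crm_c(B)$ with $\int\varphi\dd y=1$,
\[
\limsup_{m\to\infty}h_m(aP)\le\int_B\varphi\,\bigl(e\ell+L|P|\,|\ell-a|\bigr)\dd y .
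\]
Now let $\varphi$ concentrate at a point where $\ell=a$.
\end{proof}

\subsection{Limits with amplitude in the wave cone}

\begin{proposition}\label{prop:cone}
Assume~\eqref{eq:setting} with $P\in\Lambda_\A$ and $t_m\to\infty$. Then
\[
e\ge c:=\lim_{t\to\infty}\frac{h(tP)}{t}.
\]
\end{proposition}

\begin{proof}
The numbers $\eta_m:=\sup_{t\ge t_m}|h(tP)/t-c|$ tend to zero. Choose $\eps_m\downarrow0$ so slowly that $\eta_m\eps_m^{-d}\to0$, and set
\[
\ell_m:=\lambda*\rho_{\eps_m},\qquad T_m:=1+\sup\ell_m,\qquad w_m:=v_m-\ell_mP,\qquad Z_m:=T_mP .
\]
Then $\eta_mT_m\to0$, because $T_m\le1+C\eps_m^{-d}$. Also $\ell_m\ws\lambda$, and $\A^k(\ell_mP)=0$ on $\{|y|<1-\eps_m\}$. So $(w_m)$ satisfies the hypotheses of Lemma~\ref{lem:Jensen}.

Since $T_m\ge\ell_m$, Lemma~\ref{lem:slope} gives
\[
h_m(Z_m+w_m)=h_m\bigl(v_m+(T_m-\ell_m)P\bigr)\le h_m(v_m)+c\,(T_m-\ell_m).
\]
Since $T_m\ge1$, the definition of $\eta_m$ gives $h_m(Z_m)\ge cT_m-\eta_mT_m$. When we subtract, the terms $cT_m$ cancel:
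\[
h_m(Z_m+w_m)-h_m(Z_m)\le h_m(v_m)-c\,\ell_m+\eta_mT_m .
\]
The right-hand side converges weakly* to $(e-c)\lambda$. By Lemma~\ref{lem:Jensen} this measure is nonnegative, and $\lambda\ne0$ forces $e\ge c$.
\end{proof}

\section{Proof of Theorems~\ref{thm:lsc} and~\ref{thm:general}}\label{sc:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\tau$, $p$ and $t(x,r)$ be associated with $\mu$ as in Section~\ref{ssc:points}. We may assume that $\F^\#[\mu_j]$ converges.

\smallskip
\emph{Step 1. Reduction to a pointwise bound.}
Fix an open set $U\Subset\Omega$. By Lemma~\ref{lem:moll} there are $\eps_j\to0$ such that the smooth maps $u_j:=\mu_j*\rho_{\eps_j}$ satisfy
\[
\int_Uf(x,u_j)\dd x\le\F^\#[\mu_j]+\frac1j .
\]
We still have $u_j\ws\mu$ on $U$ and $\A u_j\to0$ in $\Wrm^{-k,q}(U)$. Along a subsequence, $f(\cdot,u_j)\ws\sigma$ and $|u_j|\ws\theta$ on $U$. Since $f\ge0$,
\[
\int_U\frac{\di\sigma}{\di\tau}\dd\tau\le\sigma(U)\le\lim_{j\to\infty}\F^\#[\mu_j].
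\]
We shall show that, for $\tau$-a.e.\ $x_0\in U$,
\begin{equation}\label{eq:claim}
\frac{\di\sigma}{\di\tau}(x_0)\ge
\begin{cases}
f(x_0,p(x_0))&\text{if $x_0$ is regular,}\\
f_\#(x_0,p(x_0))&\text{if $x_0$ is singular.}
\end{cases}
\end{equation}
The theorem then follows by integrating against $\tau$ and letting $U$ exhaust $\Omega$.

\smallskip
\emph{Step 2. Blow-up.}
Fix a regular or singular point $x_0\in U$ at which (F1) holds for $\nu=\mu$, $\sigma$ and $\theta$. Put
\[
P:=p(x_0),\qquad e:=\frac{\di\sigma}{\di\tau}(x_0),\qquad h:=f(x_0,\cdot).
\]
There are radii $r_m\downarrow0$ with $\cB_{r_m}(x_0)\subset U$ and $t(x_0,r_m/2)\ge t(x_0,r_m)/2$. Otherwise $t(x_0,2^{-i}r)$ would tend to zero as $i\to\infty$ for small $r$, whereas it is at least~$1$. Set $t_m:=t(x_0,r_m)$, and rescale measures by
\[
(S_m\nu)(E):=\frac{\nu(x_0+r_mE)}{t_mr_m^d},\qquad E\subset B .
\]
For a function $u$ this reads $S_mu=t_m^{-1}u(x_0+r_m\,\cdot)$. By the choice of $r_m$,
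\[
(S_m\tau)(B)\le\Leb(B)\qquad\text{and}\qquad(S_m\tau)(\cB_{1/2}(0))\ge\tfrac12\Leb(\cB_{1/2}(0)).
\]
So, along a subsequence, $S_m\tau\ws\lambda\ne0$ on $B$. By (F1), $S_m\mu\ws P\lambda$ and $S_m\sigma\ws e\lambda$.

For fixed $m$ and $j\to\infty$ we have
\[
S_mu_j\ws S_m\mu,\qquad S_m[f(\cdot,u_j)]\ws S_m\sigma,\qquad S_m[\A u_j]\to0\ \text{ in }\Wrm^{-k,q}(B).
\]
Moreover, $\limsup_j\|S_mu_j\|_{\Lrm^1(B)}\le\theta(\cB_{r_m}(x_0))/(t_mr_m^d)$, which is bounded in $m$ by (F1). Using a countable dense subset of $\Crm_0(B)$, we can therefore choose $j(m)$ so large that $v_m:=S_mu_{j(m)}$ is bounded in $\Lrm^1(B)$ and
\begin{gather}
v_m\ws P\lambda,\qquad t_m^{-1}f(x_0+r_m\,\cdot\,,t_mv_m)\ws e\lambda,\label{eq:diag1}\\
\sum_{|\alpha|\le k}r_m^{k-|\alpha|}A_\alpha\partial^\alpha v_m=r_m^k\,S_m[\A u_{j(m)}]\to0\quad\text{in }\Wrm^{-k,q}(B).\label{eq:diag2}
\end{gather}
By~\eqref{eq:cont} and $t_m\ge1$, the second sequence in~\eqref{eq:diag1} differs from $h_m(v_m)=t_m^{-1}f(x_0,t_mv_m)$ by at most $o(1)(1+|v_m|)$, which tends to zero in $\Lrm^1(B)$. The terms with $|\alpha|<k$ in~\eqref{eq:diag2} tend to zero by (F2). Thus~\eqref{eq:setting} holds.

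\smallskip
\emph{Step 3. Conclusion.}
If $x_0$ is regular, then $t_m\to1$ and $\lambda=\Leb$. Proposition~\ref{prop:smooth} with $a=1$ gives $e\ge h(P)=f(x_0,P)$.

If $x_0$ is singular, then $t_m\to\infty$. When $P\in\Lambda_\A$, Proposition~\ref{prop:cone} gives $e\ge f_\#(x_0,P)$. When $P\notin\Lambda_\A$, the measure $\lambda$ has a smooth density by Lemma~\ref{lem:rigid}(b), and this density takes some value $a>0$. Proposition~\ref{prop:smooth} then gives
\[
e\ge\limsup_{m\to\infty}\frac{f(x_0,t_maP)}{t_ma}\ge f_\#(x_0,P).
\]
This proves~\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
On $\A$-free measures, $\F$ is well defined and equals both $\F_\#$ and $\F^\#$. This is clear in case~(i), and follows from Lemma~\ref{lem:rigid}(a) in case~(ii). By Theorem~\ref{thm:general} it remains to verify~\eqref{eq:cont}, which is immediate in case~(ii).

In case~(i), let $x_i\to x_0\in\Omega$ and $Z_i\in\R^N$. We must show that
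\[
\frac{f(x_i,Z_i)-f(x_0,Z_i)}{1+|Z_i|}\to0 .
\]
Passing to subsequences, we may assume that either $(Z_i)$ converges, or $|Z_i|\to\infty$ and $Z_i/|Z_i|\to Z$. In the first case the continuity of $f$ suffices. In the second, $f(x_i,Z_i)/|Z_i|$ and $f(x_0,Z_i)/|Z_i|$ both tend to $f^\infty(x_0,Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
By~\eqref{eq:cont} and the Lipschitz continuity of $f(x,\cdot)$, the numbers $f^\#(x,P)$ and $f_\#(x,P)$ are the upper and lower limits of $f(x,tP)/t$ as $t\to\infty$. For $P\in\Lambda_\A$ they agree by Lemma~\ref{lem:slope}. Hence~\eqref{eq:DR} gives $\F_\#=\F^\#$ on $\A$-free measures, and Theorem~\ref{thm:general} applies.
\end{proof}

\end{document}
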